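\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Limit Profiles for the Transposition Walk on Permutations with One-Sided Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper finds the limit profile of the random transposition walk on permutations with arbitrary one-sided restrictions, started from the nested rook placement. The restrictions are encoded by a forest. Up to $o(1)$, the total variation distance equals the distance between two explicit product measures indexed by the vertices of this forest. One formula covers Poisson profiles, Gaussian profiles, their combinations, and examples without cutoff. A product formula for the chi-squared distance is also proved, under a further condition. For the two-step restrictions studied by Blumberg, this gives the worst-case total variation profile with no relation imposed between the step sizes, and sharpens her chi-squared bounds to an exact limit. The total variation formula is also shown to give the worst case on long, shallow boards.
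\end{abstract}

\section{Introduction}

Fix integers $1\le b_1\le\dots\le b_n$ with $b_i\le i$. Let $\Omega$ be the set of placements of $n$ non-attacking rooks on an $n\times n$ board in which the rook of row $i$ lies in a column numbered at least $b_i$. These are the permutations with one-sided restrictions, or the rook placements on a Ferrers board. A \emph{switch} exchanges the columns of two rooks, and it is allowed if the result lies in $\Omega$. The transposition walk performs allowed switches at random.

Hanlon \cite{Han} diagonalized this walk. Blumberg \cite{Blu} applied his eigenvalues to \emph{two-step} boards, where $b_i=1$ for $i\le f$ and $b_i=g+1$ otherwise. She proved chi-squared cutoff when $f\to\infty$ and $f=o(n)$, and total variation cutoff when in addition $g\asymp f$. She also showed that total variation cutoff can fail when $g=1$. She asked what happens for other $f$ and $g$, and for boards with more steps. Polynomial mixing bounds for general boards are discussed by Dyer, Jerrum and M\"uller \cite{DJM}.

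Much more is known without restrictions. The cutoff of Diaconis and Shahshahani \cite{DS} was refined by Teyssier \cite{Tey}, who found the \emph{limit profile}, that is, the limiting distance at each point of the cutoff window. Jain and Sawhney \cite{JS} approximated the walk by a uniform permutation with planted fixed points. See \cite{NO} for profiles of other reversible chains.

This paper determines the total variation profile for Ferrers boards of any shape (Theorem \ref{TV}), and gives a chi-squared counterpart (Theorem \ref{chi}). The walk starts from a canonical placement, called nested. Theorem \ref{worst} shows that this start is asymptotically the worst one for two-step boards and for long, shallow boards. That it is the worst on every board is not proved here.

Several ideas are borrowed. Section \ref{prelim} is a form of Hanlon's diagonalization, written with Jucys--Murphy elements. Sorting shapes by their first row comes from \cite{DS}, and keeping boundedly many boxes below that row comes from \cite{Tey}. The comparison with planted fixed points in Section \ref{profile} follows an idea of \cite{JS}. Lemma \ref{marking} adapts Broder's marking scheme (see \cite[Chapter 4]{Dia}). The passage to discrete time uses a theorem of Hermon and Peres \cite{HP}.

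\section{Definitions and Setup}

Write the columns $1,\dots,n$ as closing brackets. For each row $i$, insert an opening bracket in the space just before column $b_i$. The resulting word is balanced, and a row may be paired with a column exactly when its bracket comes first. Pairing the brackets in the usual way gives the \emph{nested placement}. Its $n$ pairs are the vertices of a forest: $w$ is a descendant of $v$, written $w\prec v$, if the brackets of $w$ lie inside those of $v$. Ancestors are said to lie above their descendants.

Let $A_v=\{u:u\succeq v\}$, let $h_v=|A_v|$ be the depth of $v$, and let $m_v$ be the number of $w\prec v$. Every placement admits $\Delta=\sum_v(h_v-1)$ switches; assume $\Delta>0$. Let $\gamma$ be the least depth of a leaf which is not a root.

Let $U$ be the adjacency matrix of the switch graph and $\pi$ the uniform distribution on $\Omega$. The continuous walk has generator $U-\Delta I$. The discrete walk of \cite{Blu} has transition matrix $P=(nI+2U)/(n+2\Delta)$, and for it ``time $t$'' means $t(n+2\Delta)/2$ steps. In both cases $\mu_t$ is the law at time $t$ from the nested placement. The chi-squared distance is $\|\mu-\pi\|_{2,\pi}=\|d\mu/d\pi-1\|_{L^2(\pi)}$.

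\begin{defn}
Put $\ell_v=h_v+m_v$ and $p_v=e^{-t\ell_v}$. If $v$ is not a root, put
\[
q_v=\frac1{h_v-1}\prod_{w\prec v}\Bigl(1-\frac1{h_w-1}\Bigr),\qquad r_v=\frac{p_v}{q_v},\qquad z_v=\frac{p_v^2}{q_v}.
\]
Roots are omitted from all sums and products involving these three quantities. With independent $\Pi_v\sim\Poi(q_v)$, define
\[
\xi_v=r_v(\Pi_v-q_v),\qquad D(t)=\E\Bigl(1-\prod_v(1+\xi_v)\Bigr)_+ .
\]
Equivalently, $D(t)$ is the total variation distance between $(\Pi_v)$ and $(\Pi_v+B_v)$, where the $B_v$ are independent Bernoulli$(p_v)$ variables.
\end{defn}

The following theorems concern arbitrary sequences of boards and times. They hold for both the continuous and the discrete walk.

\begin{theorem}\label{TV}
If $(1+t)\gamma\to\infty$, then $\|\mu_t-\pi\|_{TV}=D(t)+o(1)$.
\end{theorem}

\begin{theorem}\label{chi}
If $(1+t)\gamma\to\infty$ and $\sum z_v$ is bounded, then
\[
\|\mu_t-\pi\|_{2,\pi}^2\ \ge\ \prod_v(1+z_v)-1-o(1).
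\]
Equality holds up to $o(1)$ if $\sum z_v\le10^{-4}$, and also if only $o(\gamma)$ vertices satisfy $\ell_vp_v>1$.
\end{theorem}

\begin{theorem}\label{worst}
The conclusion of Theorem \ref{TV} holds for the maximum of the distance over all starting placements if, in addition, the boards are two-step or $t\gamma/\log\max_vh_v\to\infty$.
\end{theorem}

\begin{rmk}
The hypothesis of Theorem \ref{TV} cannot be dropped: on $S_2$ the continuous walk has distance $e^{-2t}/2$, while $D(t)=e^{-2t-1}$. Some condition is also needed for equality in Theorem \ref{chi}. On $S_n$, the event that the continuous walk never moves contributes $n!\,e^{-tn(n-1)}$ to the squared norm of the density, and this diverges if $\sum z_v$ has a limit larger than $e^2$.
\end{rmk}

The forest of a two-step board with $1\le g\le f<n$ is a stem of $f-g$ vertices carrying two chains, of lengths $g$ and $n-f$. On the first chain, the second chain and the stem, the pair $(\ell_v,q_v)$ equals respectively
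\[
\Bigl(f,\frac1{f-1}\Bigr),\qquad\Bigl(n-g,\frac1{n-g-1}\Bigr),\qquad\Bigl(n,\frac{f-g-1}{(f-1)(n-g-1)}\Bigr).
\]
These boards are vertex transitive \cite[Lemma 4.1]{Blu}, which proves the first case of Theorem \ref{worst}. Substitution gives the profile for general $f$ and $g$. In the range considered in \cite{Blu}, it yields the following.

\begin{cor}
Let $f\to\infty$ and $f=o(n)$. Fix $c$, and start from any placement.
\begin{enumerate}
\item Let $t=(\log fg+c)/2f$. If $c\ge10$ or $g=o(f)$, the square of the chi-squared distance is $(1+e^{-c}/g)^g-1+o(1)$.
\item Let $g\to\infty$, $g/f\to a\in[0,1]$ and $t=(\log g+c)/f$. If $ne^{-t(n-g)}\to0$, the total variation distance tends to $\|\Poi(a+e^{-c})-\Poi(a)\|_{TV}$.
\item Let $g$ be fixed and $t=c/f>0$. If $ne^{-t(n-g)}\to0$, the total variation distance tends to $1-(1-e^{-c})^g$.
\end{enumerate}
\end{cor}

The proviso in the last two parts only makes the second chain negligible. It is automatic when $g\asymp f$, and in the example $g=1$, $f=n^\alpha$ of Diaconis and Hanlon.

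\begin{example}
On $S_n$, Theorem \ref{TV} recovers Teyssier's profile. On the band $b_i=\max(1,i-h+1)$ with $2\le h=o(n)$, the forest is a stem with $n-h+1$ leaves of depth $h$. At $t=(\log(n(h-1))+c)/2h$ the distance tends to $\|\mathcal N(e^{-c/2},1)-\mathcal N(0,1)\|_{TV}$. If $h=n^{o(1)}$, this is also the worst-case profile.
\end{example}

Time is continuous until Section \ref{discrete}. Until then, isolated vertices of the forest play no role and are deleted.

\section{Commuting Stages and Other Preliminaries}\label{prelim}

Call the rows \emph{cards} and the columns \emph{slots}, label both by the vertices, and let $\sigma(v)$ be the card in slot $v$. The nested placement is then the identity. Slots are ordered by their closing brackets.

Let $C_v(\sigma)$ be the set of slots, from $v$ onward, whose cards open before $v$ closes. It has $h_v$ elements. Let $R_v$ be the Markov operator which swaps the contents of $v$ and of a uniform slot of $C_v(\sigma)$. Assigning each switch to its earlier slot gives $U-\Delta I=\sum_vh_v(R_v-I)$.

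\begin{lemma}
The operators $R_v$ are symmetric and commute. The law $\mu_t$ is produced from the identity by running one \emph{stage} for each slot $v$, in order. Stage $v$ consists of $N_v\sim\Poi(th_v)$ steps, each swapping slot $v$ with a uniform slot of $A_v$. All choices are independent.
\end{lemma}
\begin{proof}[\bf Proof:]
A move of $R_u$ preserves $C_v$ whenever $u$ equals or precedes $v$. This gives symmetry. If $u$ precedes $v$, a move of $R_v$ is a transposition which fixes $u$ and relabels $C_u$ accordingly, so it commutes with averaging over $C_u$. Thus $R_uR_v=R_vR_u$, and $e^{t(U-\Delta I)}=\prod_ve^{th_v(R_v-I)}$. When the factors are applied in order, $C_v$ still equals $C_v(\mathrm{id})=A_v$ at stage $v$.
\end{proof}

Equivalently, each step \emph{draws} a uniform card from the slots $A_v$ and swaps it into slot $v$. The card left there at the end of the stage is its \emph{output} $\sigma(v)$. If $N_v\ge1$, the output is uniform given the past. Under $\pi$, every output is uniform given the earlier ones.

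The \emph{pattern} of a segment of the word records, for each slot in the segment, its card if that card opens in the segment, and a blank otherwise. Patterns of disjoint segments are independent under $\pi$.

A \emph{branch} $b$ is a vertex together with all its descendants. It occupies a segment, whose pattern is written $y_b$. Let $A_b$ be the set of vertices above $b$, and let $H_b=|A_b|$. The stages in $b$ compose to a permutation $g_b$ of $A_b\cup b$, which determines $y_b$. A law for $g_b$ is \emph{invariant} if it is preserved under conjugation by permutations of $A_b$. The true law is invariant. Under an invariant law, the blanks of $y_b$ are filled by a uniform ordered sample of the $H_b$ older cards.

A \emph{labeling} $T$ assigns to each $v$ a partition $T_v$ of $h_v$, obtained by adding one box to the partition of its parent. If this box has content $c_v$, put $\rho_v=(1+c_v)/h_v$. If the box is below the first row, call $v$ a \emph{particle}. Let $|T|$ be the number of particles. Write $k(\lambda)$ for the number of boxes of $\lambda$ below the first row, $d_\lambda$ and $\chi_\lambda$ for the dimension and character, and
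\[
w(T)=\prod_v d_{T_v}/d_{T_{\mathrm{parent}(v)}},
\]
where the parent of a root has the empty partition. Finally let $J_v=h_v^{-1}\sum_{a\in A_v}(v\,a)$, so that stage $v$ has law $e^{th_v(J_v-1)}$.

\begin{lemma}\label{spectral}
Fix some disjoint branches, containing no roots. Multiply, in stage order, an invariant law for each of them and a real function $\beta_v(J_v)$ for each other vertex. Let $F$ be the density of the resulting signed measure with respect to $\pi$, and let $F'$ be a second such density. Then
\begin{equation}\label{inner}
\langle F,F'\rangle=\sum_Tw(T)\prod_v\beta_v(\rho_v)\beta'_v(\rho_v)\prod_b\kappa_b\,\Gamma_b(T_{\mathrm{parent}(b)}),
\end{equation}
where $T$ labels the vertices outside the branches. Here, with $\zeta=g_b^{-1}g_b'$ for independent samples of the two laws,
\[
\kappa_b=\PP(\zeta\text{ fixes $b$ pointwise})\prod_{v\in b}h_v,\qquad
\Gamma_b(\lambda)=\E\bigl[\chi_\lambda(\zeta)/d_\lambda\bigm|\zeta\text{ fixes $b$ pointwise}\bigr].
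\]
If all factors in some branch of the forest are probability laws, its total contribution to \eqref{inner}, given the shape at its parent, is largest in absolute value when that shape has one row.
\end{lemma}
\begin{proof}[\bf Proof:]
Since $|\Omega|=\prod h_v$, the inner product is obtained from $X=1$ by replacing $X$ with $h_vE_v(\beta_v(J_v)X\beta'_v(J_v))$ at each stage, where $E_v$ discards the permutations moving $v$. The claim is that processing the branch at $v$ multiplies $X$ by a central element of the group algebra of $S(A_v\setminus v)$.

By induction, the children of $v$ multiply $X$ by a central element $Z$ for $S(A_v)$. The element $J_v$ commutes with $Z$ and with the earlier value of $X$. So the required factor is $h_vE_v((\beta_v\beta'_v)(J_v)Z)$, which is central. By the Jucys--Murphy theorem \cite{OV}, $J_v$ acts by $\rho=(1+c)/h_v$ on the copy of $\nu$ in $\lambda=\nu+\square$, where $c$ is the content of the box. Taking traces in the regular representation shows that the factor acts on $\nu$ by
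\[
\sum_{\lambda=\nu+\square}\frac{d_\lambda}{d_\nu}\,\beta_v(\rho)\beta'_v(\rho)Z(\lambda).
\]
An invariant law commutes with $X$, and contributes the central element with eigenvalues $\kappa_b\Gamma_b$. This proves \eqref{inner}. Probability laws produce central elements with nonnegative coefficients, which gives the last assertion.
\end{proof}

Applying the last display to $1$, $J_v$ and $J_v^2$ gives the standard identities
\begin{equation}\label{moments}
\sum_{\lambda=\nu+\square}\frac{d_\lambda}{d_\nu}=h,\qquad\sum_{\lambda=\nu+\square}\frac{d_\lambda}{d_\nu}\rho=\sum_{\lambda=\nu+\square}\frac{d_\lambda}{d_\nu}\rho^2=1,
\end{equation}
where $h=|\lambda|$. If the box joins the first row and $k=k(\nu)<h/2$, then
\begin{equation}\label{hook}
\frac h{h-k}\le\frac{d_\lambda}{d_\nu}\le1+\frac k{h-2k}.
\end{equation}
Indeed, the ratio is $h\prod a/(a+1)$, taken over the hook lengths $a$ in the first row of $\nu$. These are distinct, are less than $h$, and include $1,\dots,\nu_1-\nu_2$. So the ratio lies between $h/\lambda_1$ and $(h-\nu_2)/(\lambda_1-\nu_2)$.

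Restricting each $\beta_v$ to the single value $\rho_v(T)$ defines the \emph{component} $F_T$. By \eqref{inner}, the components are orthogonal and sum to $F$. For labelings of the whole forest, they are projections onto joint eigenspaces of the $R_v$.

\begin{lemma}\label{factor}
Let $T$ label the whole forest, and suppose that $\beta_v(1)=1$ for all $v$. If the particles of $T$ lie in disjoint branches $b_1,\dots,b_j$, then $F_T=\prod_iF_{T_i}$, where $T_i$ agrees with $T$ on $b_i$ and has one row elsewhere. The factor $F_{T_i}$ depends only on $y_{b_i}$. If $T$ has a particle outside a branch $b$, then $F_T$ is orthogonal to all functions of $y_b$.
\end{lemma}
\begin{proof}[\bf Proof:]
The highest particle on any path has $\rho=0$. So outside the $b_i$, restricting to $\rho_v=1$ has the same effect as performing exactly one step at each stage. Those outputs are then uniform. For invariant laws in the $b_i$, the density is therefore the product of the densities of their patterns. The first claim follows by linearity. For the second, functions of $y_b$ are fixed by $R_v$ for every $v\notin b$, whereas $\rho_v\ne1$ at a particle.
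\end{proof}

An \emph{interval} $e=(i,j)$ runs from an opening bracket $i$ to a later closing bracket $j$, with at least two cards open and unused throughout. Each non-root vertex is an interval. Define $\ell_e,p_e,q_e,z_e$ as for vertices, using the depth $h_j$ and the slots $w$ strictly inside $e$.

Given $\sigma$, follow a vector $\psi$ indexed by the open unused cards. At $i$, it is the unit vector obtained by centering and normalizing the indicator of card $i$. New cards get coordinate $0$. When a card is output, project $\psi$ orthogonally onto the vectors of sum zero which vanish at that card. Just before $j$, set $a_e(\sigma)=\psi(\sigma(j))\sqrt{h_j/(h_j-1)}$.

\begin{lemma}\label{single}
Under $\pi$, $|a_e|\le1$ and $\E a_e^2=q_e$. Given the outputs before $j$, $a_e$ has mean zero and variance at most $1/(h_j-1)$. The component of $d\mu_t/d\pi$ whose only particle is $v$ equals $r_va_v$. Finally,
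\begin{equation}\label{spike}
\E[a_v\mid\sigma(v)=v]=\prod_{w\prec v}\bigl(1-(h_w-1)^{-2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}[\bf Proof:]
The output of card $c$ at $w$ adds $\psi(c)/(h_w-1)$ to the other coordinates, and lowers $\|\psi\|^2$ by $\psi(c)^2h_w/(h_w-1)$. On average this is a fraction $1/(h_w-1)$ of $\|\psi\|^2$. The first two sentences follow. If $c$ is uniform among the cards other than $v$, the mean of $\psi(v)$ is multiplied by $1-(h_w-1)^{-2}$. This gives \eqref{spike}.

At any point inside $e$ one can write $a_e=\langle\psi,\varphi\rangle$, where $\varphi$ has sum zero and is permuted when the open unused cards are permuted. Just before an inner slot $w$, the vector $\varphi$ vanishes at $\sigma(w)$. Hence $R_wa_e=(1-1/h_w)a_e$. Also $R_ja_e=0$, and the remaining $R_w$ fix $a_e$. So $a_v$ lies in the joint eigenspace of the labeling $T$ with the single particle $v$. The projection $\Phi$ of $|\Omega|1_{\mathrm{id}}$ onto this space has $\|\Phi\|^2=w(T)=1/q_v$ and $\langle\Phi,a_v\rangle=a_v(\mathrm{id})=1$. Equality in Cauchy--Schwarz forces $\Phi=a_v/q_v$. The eigenvalue of $U-\Delta I$ on this space is $-\ell_v$.
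\end{proof}

\section{Heuristics and First Reductions}\label{reductions}

The rook $v$ is left untouched with probability $p_v$, and at large depth it appears by chance with probability about $q_v$. This explains the two summands in $\Pi_v+B_v$. Rooks with $p_v\gg q_v$ can make the chi-squared distance enormous while the total variation distance is small. They will be handled probabilistically, and all other rooks spectrally.

It suffices to prove the theorems when, for some constant $C_0$,
\begin{equation}\label{bounded}
\sum_v\min(p_v,z_v)\le C_0\qquad\text{and}\qquad t\gamma\ge1/C_0 .
\end{equation}
For Theorem \ref{chi} this is automatic. For the others, note that the true distance decreases with time, and so does $D$: thin $\Pi_v+B_v$ and add an independent Poisson variable. If \eqref{bounded} fails, increase $t$ to the first time when it holds. One of the conditions is then an equality, and it is enough to see that $D$ is close to $1$ for large $C_0$. In the first case this follows from $\E\sqrt{1+\xi_v}\le1-c\min(p_v,z_v)$. In the second case $\gamma\to\infty$, and a leaf of depth $\gamma$ has $p_v=e^{-1/C_0}$ and $q_v\to0$.

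After passing to a subsequence, either $t\to0$ or $t$ is bounded below. Put $\epsilon=10^{-3}$. When $t\to0$, let $L\to\infty$ solve $tL=\log L$, and define
\[
W=\{v:p_v>K/L\},\qquad k_0=\lfloor L^{0.01}\rfloor,\qquad h_0=4k_0 .
\]
Here $K$ is a large constant for Theorem \ref{TV}, and $K=1$ for the upper bound in Theorem \ref{chi}. The set $W$ is closed under taking descendants. Call its maximal branches \emph{twigs}, and call all other vertices \emph{light}. Then, with $C$ independent of $K$,
\begin{equation}\label{twigs}
\sum_{v\in W}p_v\le C,\qquad|W|\le\epsilon L,\qquad\sum_{\text{twigs }b}\frac{|b|}{H_b}\le\min\Bigl(\frac CK,\frac1{100}\Bigr),\qquad\frac L{C\log L}\le H_b\le L .
\end{equation}

To check this, list the descendants of $v$ by depth. The $i$th has depth at most $h_v+i$, so $1/q_v\ge\ell_v-1$. Hence $r_v\ge1/2$ on $W$. This gives the first bound, since a root has $p_v$ no larger than its child's, and therefore $|W|\le CL/K$. Convexity of $e^{t\ell}/\ell$ on $[1/(C_0t),L-t^{-1}\log K]$ gives $\sum_W1/\ell_v\le C/K$. The top vertex of a twig has $\ell=H_b+|b|\ge\gamma$, so \eqref{twigs} follows for large $K$. When $K=1$, every non-root of $W$ has $z_v\ge(1-o(1))/L$. Thus either extra hypothesis of Theorem \ref{chi} gives $|W|\le\epsilon L$. Boundedness of $(\gamma-1)e^{-2t\gamma}$ gives $\gamma\ge L/3$, and \eqref{twigs} follows again.

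A \emph{tip} is a light vertex with no light child. By \eqref{twigs}, its depth is at least $(1-2\epsilon)L$. It is \emph{shallow} if its depth is at most $20L$, and \emph{deep} otherwise. When $t$ is bounded below, $t\gamma\to\infty$; in that case take $W=\emptyset$ and call every tip deep.

For a constant $M\ge1$, call a non-root light vertex \emph{good} if $m_v\le Mh_v$, and \emph{bad} otherwise. Light descendants of good vertices are good, and
\begin{equation}\label{goodq}
q_v(h_v-1)\ge4^{-M}\qquad\text{whenever }m_v\le Mh_v .
\end{equation}
Some later errors will be absorbed by the weights
\[
\tilde z_v=z_v\exp\sum_{w\preceq v,\ w\text{ light}}\delta(h_w).
\]
Here $\delta(h)$ equals $0$ for $h<h_0$, $\log h_0$ for $h=h_0$, and $8k_0/h^2$ for $h>h_0$. When $t$ is bounded below, take $\delta=0$. It is useful to write
\begin{equation}\label{theta}
z_v=(h_v-1)e^{-2th_v}\prod_{w\prec v}\theta_w,\qquad\theta_w=e^{-2t}\,\frac{h_w-1}{h_w-2}.
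\end{equation}

\begin{lemma}\label{mass}
The sum of $\tilde z_v$ over light vertices is at most a constant $C_K$, and bad vertices contribute at most $C_K/M+o(1)$. On good vertices, $\tilde z_v=(1+o(1))z_v$ uniformly and $r_v$ is bounded.
\end{lemma}
\begin{proof}[\bf Proof:]
First, the light part $B$ of a branch starting at depth at least $3$ satisfies
\begin{equation}\label{side}
\sum_{w\in B}\Bigl(\frac1{h_w-2}+\delta(h_w)\Bigr)\le2t|B| .
\end{equation}
For $t\to0$, the level sizes of $B$ are nondecreasing down to depth $d=\lfloor(1-2\epsilon)L\rfloor$. By Chebyshev's sum inequality, the first terms total at most $|B|(1+\log d)/(d-2)\le1.1\,t|B|$. Levels of depth at most $d/2$ have size at most $2|B|/d$, and $\sum_h\delta(h)\le2+\log h_0$. So the second terms total at most $0.1\,t|B|$. For $t\ge1/2$, \eqref{side} is trivial. In the remaining case $\gamma\to\infty$, and the same argument applies with $d=\gamma$.

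Now let $w\prec v$ be light. In \eqref{theta}, the factors on the path from $v$ to $w$ telescope. The side branches contribute a bounded factor, by \eqref{side} and \eqref{twigs}. Thus $\tilde z_v\le C\tilde z_w$, with an additional factor $h_0$ if $h_v\le h_0$.

If $v$ is bad, at least half of its descendants are light, because $m_v\ge L/3$ when $t\to0$. Average the last inequality over these descendants. For fixed $w$, with deepest bad ancestor $u$, the sum of $1/m_v$ over its bad ancestors is at most $h_u/m_u\le1/M$. The ancestors of depth at most $h_0$ add $O(h_0^2/L)=o(1)$. So bad vertices carry at most a fraction $C/M+o(1)$ of $\sum\tilde z_v$.

When $t\to0$, a good vertex has $h_v\ge L/(2M+2)$, so $\tilde z_v/z_v\to1$. In both cases \eqref{goodq} gives $r_v\le4^M\ell_ve^{-t\ell_v}\le4^MK$. By \eqref{bounded}, the sum over good vertices is bounded. Taking one large value of $M$ bounds the whole sum.
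\end{proof}

\section{Bounding the Higher Terms}

A labeling of the light vertices is \emph{tame} if $k(T_u)\le k_0$ at every shallow tip and $k(T_u)\le1$ at every deep tip. In this section the light stages have their true laws, while the twigs have arbitrary independent invariant laws. Let $F$ be the resulting density, and put
\[
F^{\tame}=\sum_{T\text{ tame}}F_T,\qquad Z_*(F)=\sum_{T\text{ tame}}4^{|T|}\|F_T\|_2^2 .
\]
If the twig laws prescribe the patterns $y=(y_b)$, the reference measure may be taken to be $\pi(\cdot\mid y)$. This only rescales the norms.

Let $S$ be the set of light vertices with $N_v=0$. Let $\G$ be the event that $|S\cap A_u|\le\epsilon L$ for every shallow tip $u$, and let $F^\G$ be the density restricted to $\G$. A shallow tip has $z_u\ge L^{-42}$, so there are $O(L^{42})$ of them. Since $\E|S\cap A_u|\le1/t=o(L)$, the Chernoff bound gives $\PP(\G^c)=O(e^{-cL})$.

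\begin{lemma}\label{tail}
Uniformly in the twig laws, $\|F^\G-F^\tame\|_2^2=o(Z_*(F))$.
\end{lemma}
\begin{proof}[\bf Proof:]
A stage conditioned to be nonempty corresponds to the function
\[
\hat\beta_v(\rho)=\frac{e^{th_v\rho}-1}{e^{th_v}-1}.
\]
Given $S$, the light stages therefore have multiplier $\beta_S(T)=\prod_{v\notin S}\hat\beta_v(\rho_v)$. The mean absolute value of the factor at $v$ is
\[
\beta_v^\sharp=e^{-th_v}\bigl(1+|e^{th_v\rho_v}-1|\bigr),
\]
and also $|\hat\beta_v|\le\beta^\sharp_v$. If $\rho_v\ge0$, then $\beta_v^\sharp$ is the true multiplier $e^{-th_v(1-\rho_v)}$. In a tame labeling, it exceeds the true multiplier at a particle by a factor of at most $e^{2tk_0}\le2$.

For a set $V$ of light vertices, let $F^V$ be the analogue of $F^\G$ in which the stages of $V$ are first conditioned to be nonempty. Put $Z=\max_V\|F^V\|_2^2$. The tame part of each $F^V$ has squared norm at most $Z_*(F)$.

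Fix a tip $u$ of depth $h$, and consider the part of $\|F^V\|_2^2$ coming from labelings which are not tame at $u$. Expand it over the sets $S,S'$ of the two copies. By Lemma \ref{spectral}, each branch off the path $A_u$ can be bounded by its value at a one-row shape. The product of these values is the inner product obtained by making all stages of $A_u$ nonempty, because $\hat\beta_v(0)=0$. Since $\G$ is preserved when $S$ shrinks, the part in question is at most $\varepsilon_u\|F^{V\cup A_u}\|_2^2\le\varepsilon_uZ$, where
\[
\varepsilon_u=\max_V\sum_Td_{T_u}\,\E_V\bigl[|\beta_S(T)|;\G\bigr]^2 .
\]
In this formula $S$ and $T$ are confined to the path $A_u$, the labeling $T$ is not tame at $u$, and $\E_V$ is conditional on $S\cap V=\emptyset$.

Suppose $k(T_u)=k$. The sum of $(1+c_v)_+$ along the path is at most $\binom{h-k+1}2+\binom k2$. Bounding each term by its column number, the sum is also at most $h(h-k+1)/2$. Moreover $\sum_{k(\lambda)=k}d_\lambda^2\le\binom hk^2k!$. So these labelings contribute to $\varepsilon_u$ at most
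\begin{equation}\label{DSbound}
\frac{(4h^2)^k}{k!}\exp\bigl(-2t\max\{k(h-k+1),\,hk/2\}\bigr).
\end{equation}

\paragraph{Deep tips:} Summing over $k\ge2$ gives $\varepsilon_u\le Ch^6e^{-8th/3}=o(z_u)$. When $t\to0$, this uses $th\ge18\log h$ and $z_u\ge e^{-2th}L^{-2\epsilon}$.

\paragraph{Shallow tips, $k_0<k\le L/10$:} Here $h^2e^{-2th}\le CL^{4\epsilon}$, and $e^{2tk}\le Ck^{1/4}$ by concavity of the logarithm. So \eqref{DSbound} is at most $(CL^{4\epsilon}k^{-3/4})^k\le2^{-k}$.

\paragraph{Shallow tips, $k>L/10$:} The ratio $\hat\beta_v(\rho)/\rho=\int_0^{th_v}e^{s\rho}ds/(e^{th_v}-1)$ lies in $[0,1]$. Since $\rho_v\le1-k(T_v)/h_v$, the ratio is at most $L^{-1/25}$ when $k(T_v)\ge L/20$. On $\G$, at least $L/25$ such vertices lie outside $S$. By \eqref{moments}, $\sum_Td_{T_u}\prod_{v\notin S}\rho_v^2=\prod_{v\in S}h_v$. Jensen's inequality now bounds the contribution by $L^{-2L/625}(20L)^{\epsilon L}\le e^{-L}$.

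\medskip
Hence $\sum_u\varepsilon_u=o(1)$, and $Z\le Z_*(F)+o(Z)$. The non-tame part of $F^\G$ therefore has squared norm $o(Z_*(F))$.

For tame $T$, restricting to $\G$ changes the multiplier by at most $\tilde\PP(\G^c)\prod\beta_v^\sharp$. Here, under $\tilde\PP$, vertices join $S$ independently with probabilities $e^{-th_v}/\beta_v^\sharp$. At the successive non-particles of a path these probabilities are $e^{-t},e^{-2t},\dots$. So $\tilde\E|S\cap A_u|\le k_0+1/t$, and $\tilde\PP(\G^c)=o(1)$ uniformly in $T$. This completes the proof.
\end{proof}

For the chi-squared distance, the event $\G^c$ cannot be discarded.

\begin{lemma}\label{tail2}
Under either extra hypothesis of Theorem \ref{chi}, the density $F=d\mu_t/d\pi$ satisfies $\|F-F^\tame\|_2=o(\|F\|_2)$.
\end{lemma}
\begin{proof}[\bf Proof:]
Repeat the argument with $V=\emptyset$ and no restriction to $\G$. The labelings with one row on $A_u$ contribute at most $\|F\|_2^2$, which takes the place of $Z$. Only the last case changes. For a shallow tip $u$ of depth $h$, it suffices to bound by $e^{-cL}$ the sum
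\[
\sum_{k(\lambda)>L/10}d_\lambda^2\,e^{-th(h-1)+2t\,\mathrm{ct}(\lambda)}\prod_{b\text{ below }u}\Gamma_b(\lambda),
\]
where $\mathrm{ct}$ is the sum of the contents. Note that $0\le\Gamma_b\le1\le\kappa_b$. Write $\lambda_1=ah$, so that $a\le0.995$.

Suppose $a\ge0.1$. Let the rows longer than $\epsilon h$ contain $j\ge ah$ boxes. Then $d_\lambda^2\le C^h(h-j)!$ and $2\,\mathrm{ct}(\lambda)\le jah+\epsilon h^2$. Since $th\ge(1-3\epsilon)\log h$, each term is at most $C^hh^{-j(1-a)+4\epsilon h}\le h^{-h/2000}$. There are at most $2^h$ shapes.

Suppose $a<0.1$. If $h\ge2L$, the sum is at most $h!\,e^{-0.9th^2}\le(hL^{-1.8})^h$. If $h<2L$, replace $\Gamma_b$ by $\kappa_b\Gamma_b$, and expand over labelings of $A_u$ and of the $m=m_u$ vertices below $u$. Every box has $x=2th_w\rho_w\le0.42\log L$, so $e^x\le1+x+x^2L^{0.42}$. This polynomial is nonnegative everywhere. By \eqref{moments}, the vertex $w$ thus contributes at most $(1+o(1))h_we^{-2th_w}$. Since $2\sum_{w\prec u}h_w=m(h+1)+\sum_{w\prec u}\ell_w$, the sum is at most
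\[
e^{o(L)}\,h!\,e^{-t(h+1)(h+m)}\prod_{w\prec u}h_wp_w\ \le\ e^{-h+o(L)}\Bigl(\frac{2L\sum z_v}m\Bigr)^{m/2}.
\]
This uses $t(h+m)\ge\log h$, the bound $(h_wp_w)^2\le2Lz_w$, and the AM--GM inequality. The last factor is at most $e^{L/2}$ if $\sum z_v\le10^{-4}$, and also if $m=o(L)$.
\end{proof}

\section{Lead Term Analysis and the Chi-Squared Profile}

Let $\hat\mu$ be the law obtained by conditioning every stage in $W$ to be nonempty, and let $\hat F$ be its density. Consider $\hat F$ in the setting of Theorem \ref{TV}, and $d\mu_t/d\pi$ in the setting of Lemma \ref{tail2}. Refine the tame components into labelings of the whole forest. Let $\omega(I)$ be the total squared norm of those whose set of particles is $I$. For $v\in W$, put $\tilde z_v=L^{-0.4}p_v$ in the first setting and $\tilde z_v=z_v$ in the second.

\begin{lemma}\label{lead}
If $|I|=s$, then $\omega(I)\le(Cs^{0.6})^s\prod_{v\in I}\tilde z_v$. For fixed $s$ and $M$, if $I$ contains no bad vertex, then $\omega(I)\le(1+o(1))\prod_{v\in I}z_v$ uniformly.
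\end{lemma}
\begin{proof}[\bf Proof:]
If $t$ is bounded below, tame particles are pairwise incomparable and contribute exactly $\prod z_v$. So let $t\to0$. Sum \eqref{inner} from the leaves upward, and compare with the product of \eqref{theta} over $I$. Let $w$ have depth $h$, with $k$ particles strictly above it. Then $k\le k_0$ if $w$ is light, and $k\le k_0+|b|\le h/4$ if $w$ is in a twig $b$.

If $w\notin I$, its multiplier is at most $e^{-tk}$. When $h>h_0$, \eqref{hook} bounds its whole factor by $\theta_w^k\exp(8k^2/h^2)$. For light $w$, the error is covered by $\delta(h)$ in the weights of the $k$ particles. Over the twigs, \eqref{twigs} bounds the product of the errors by $C^s$, and by $1+o(1)$ for fixed $s$.

If $w\in I$, then $|1+c_w|\le k$ and the dimension ratios sum to at most $h-1$. Its factor is at most $(h-1)e^{-2th}\theta_w^ke^{4tk}$. As $k\le\min(s,2\epsilon L)$, the error $e^{4tk}$ is at most $Cs^{0.01}$. It tends to $1$ for fixed $s$.

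The vertices of depth at most $h_0$ can be split into paths ending at depth $h_0$. Suppose that $k$ particles lie at or above the end of such a path. Its dimension ratios, summed over labelings, total at most $\binom{h_0}kk!\le h_0^k$. This is covered by $\delta(h_0)$.

Finally, under $\hat\mu$ a particle $w$ in a twig $b$ gains a factor $C(tk)^2$, because $|\hat\beta_w|\le Ctk\,e^{-t(h-k)}$. The values of $p$ on $b$ differ by a factor of at most $L^\epsilon$, so $kp_w\le CL^{0.01}$ by \eqref{twigs}. Also $z_w\le CLp_w^2$. Hence $z_w(tk)^2\le s^{1/2}L^{-0.4}p_w$, as required.
\end{proof}

The sum of $\omega(I)$ over $|I|=s$ is thus at most $(Cs^{0.6})^s/s!$. In particular $Z_*$ is bounded, and large sets $I$ are negligible. In the same way, the sets $I$ which meet a given set of vertices contribute at most a constant times its total weight $\sum\tilde z_v$.

\begin{proof}[\bf Proof of Theorem \ref{chi}:]
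The upper bound follows from Lemmas \ref{mass}, \ref{tail2} and \ref{lead} on letting $M\to\infty$.

For the lower bound, take $K$ large, so that Lemma \ref{mass} applies without the extra hypotheses. Keep all labelings with at most $s$ particles, none of them bad. If $t\to0$, every such particle has $h_v\to\infty$ and $m_v\le Mh_v$. By \eqref{hook}, a non-particle below $k$ particles has factor $\theta_w^k(1+O(h_w^{-2}))$. By \eqref{moments}, a particle has total factor $(1+o(1))h_we^{-2th_w}$. So each particle set $I$ contributes $(1+o(1))\prod_Iz_v$.

If $t$ is bounded below, the same holds exactly when the particles are incomparable. The other sets are negligible in $\sum_I\prod_Iz_v$, since \eqref{goodq} gives
\begin{equation}\label{bushmass}
\sum_{w\preceq v,\ w\text{ light}}z_w\le C_Mh_v^2e^{-2t\max(h_v,\gamma)}\qquad\text{for good }v,
\end{equation}
which tends to $0$ in this case. Now let $s$ and $M$ tend to infinity.
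\end{proof}

\section{Removing the Twigs}

In this section $t\to0$ and $K$ is large. Call $v$ \emph{untouched} if $N_v=0$ and no earlier step selects slot $v$. This has probability $p_v$ and forces $\sigma(v)=v$. Let $E$ be the event that no vertex of $W$ is untouched. Let $\alpha=\prod_{v\in W}(1-p_v)$, and let $y=(y_b)$ be the patterns of the twigs.

\begin{lemma}\label{marking}
The measures $\PP(y\in\cdot\,;E)$ and $\alpha\,\pi(y\in\cdot)$ differ by $O(K^{-1/2})+o(1)$ in total variation.
\end{lemma}
\begin{proof}[\bf Proof:]
Neither $y$ nor $E$ depends on how the cards in $A_b$ are arranged when the twig $b$ begins, so take this arrangement to be uniform. Mark the cards of $b$. During stage $w$, erase the mark of the card in slot $w$ if it is swapped with itself or with an unmarked card. Condition on the history of the marked cards, the numbers of steps, and the outputs. By induction on the steps, the unmarked cards are then uniformly arranged in their slots.

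Let $u$ be the number of marks, and consider $(1-2/H_b)^{-u}$ times the indicator that slot $v$ holds a marked card. A step of a stage $w\prec v$ multiplies its expectation by at most $1-1/h_w$. Indeed, if slot $w$ is unmarked, then slot $v$ loses its mark with probability $1/h_w$. If slot $w$ is marked, then $u$ drops with probability at least $1/2$. Therefore
\begin{equation}\label{marked}
\PP(\text{slot $v$ is marked when stage $v$ begins})\le(1+O(1/K))\,e^{-tm_v}.
\end{equation}
Let $I_v$ indicate that no step before stage $v$ selects $v$. These variables are independent with means $e^{-tm_v}$, and $I_v=1$ implies the event in \eqref{marked}.

Let $E'\subseteq E$ be the event that every stage $v$ which begins with slot $v$ marked is nonempty. By \eqref{marked} and \eqref{twigs}, $\PP(E\setminus E')=O(1/K)$. Let $\PP'$ be the process in which each such stage is conditioned, when it begins, to be nonempty. On $E'$,
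\[
\frac{d\PP}{d\PP'}\le e^{-X},\qquad X=-\sum_{v\in W}I_v\log(1-e^{-th_v}).
\]
Convexity gives $\E X\ge-\log\alpha$. Since $(m_v+1)p_v\le C$ by \eqref{twigs}, the variance of $X$ is at most $C\sum_Wp_v^2(e^{tm_v}-1)\le CtL^\epsilon=o(1)$. So, apart from mass $O(1/K)+o(1)$, the restriction of $\PP$ to $E$ is at most $(\alpha+o(1))\PP'$. Harris's inequality for the independent Poisson counts gives $\PP(E)\ge\alpha$. Hence this restriction is within $O(1/K)+o(1)$ of $\alpha\PP'$.

Under $\PP'$, a stage beginning with a marked slot has a uniform output. Any other stage has a uniform output unless it is empty, in which case the output is uniform among the unmarked cards. Its conditional chi-squared divergence from uniform is at most $e^{-2th_v}|b|/H_b$. Also $\sum_We^{-2th_v}=\sum_Wp_v^2e^{2tm_v}\le C$, because $e^{2tm}\le C(m+1)$ for $m\le\epsilon L$. By the chain rule and convexity, the relative entropy of the outputs is $O(1/K)$. Pinsker's inequality finishes the proof.
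\end{proof}

The next estimate is of a standard kind; the proof is included for completeness.

\begin{lemma}\label{char}
Let $\zeta\in S_H$ have $f\ge H^{0.9}$ fixed points, and let $k=k(\lambda)\le H^{0.1}$. Then $\chi_\lambda(\zeta)/d_\lambda=(f/H)^k(1+O(k^2H/f^2))$.
\end{lemma}
\begin{proof}[\bf Proof:]
Let $\bar\lambda$ be $\lambda$ without its first row. Expanding the Jacobi--Trudi determinant \cite{Mac} along its first row gives
\[
\chi_\lambda(\zeta)=\sum_j(-1)^j\sum_{|B|=k-j,\ \zeta B=B}\chi_{\bar\lambda/(1^j)}(\zeta|_B).
\]
Each summand has absolute value at most $d_{\bar\lambda}$. Sets of $k$ fixed points contribute $\binom fkd_{\bar\lambda}$. There are at most $\binom fk(2k/f)^{k-a}H^i$ sets with $a<k$ fixed points and $i\le(k-a)/2$ longer cycles. Summing gives relative error $O(k^2H/f^2)$. Now divide by the same formula for the identity.
\end{proof}

\begin{lemma}\label{replace}
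The measures $\PP(\sigma\in\cdot\,;E)$ and $\alpha\hat\mu$ differ by $O(K^{-1/2})+o(1)$ in total variation.
\end{lemma}
\begin{proof}[\bf Proof:]
Let $S_W$ be the set of empty stages in $W$. Its mean size is $O(L^\epsilon)$, so assume $|S_W|\le L^{2\epsilon}$. Given $E$, $S_W$ and $y$, the twigs have independent invariant laws $Q_b$. Let $\hat Q_b$ be their laws under $\hat\mu$ given $y$. The two agree unless $b$ meets $S_W$.

Replacing each empty stage by one trivial step shows that
\[
\PP(g_b=g,\ S_W\cap b=B)\le t^{-|B|}\,\hat\PP(g_b=g),
\]
where $\hat\PP$ is the process defining $\hat\mu$. Discard the values $(B,y_b)$ whose probability, jointly with the part of $E$ concerning $b$, is below $e^{-L^{3\epsilon}}\pi(y_b)$. Over all twigs this loses mass $o(1)$. For the remaining values,
\begin{equation}\label{dominate}
Q_b\le e^{2L^{3\epsilon}}\hat Q_b .
\end{equation}

Take two independent samples of $\hat Q_b$ with the same prescribed outputs, and let $\zeta$ be their relative permutation of $A_b$. Describe each stage by the cards it draws. The last draw is prescribed, the others are uniform, and the stages are independent. Swapping a given card into a given slot never increases the Hamming distance between two arrangements. So, if all $N_v\le L^{0.1}$, changing one stage changes the number of fixed points of $\zeta$ by at most $4L^{0.1}$. There are fewer than $L$ stages. By the bounded differences inequality \cite{McD}, this number is within $L^{0.7}$ of a constant $f=f(y_b)$, except with probability $e^{-L^{0.09}}$. A card of $A_b$ which is not an output is drawn in neither sample with probability at least $e^{-2t|b|}\ge L^{-2\epsilon}$. Hence $f\ge L^{0.99}$.

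By \eqref{dominate}, the same concentration holds, with exceptional probability $e^{-L^{0.08}}$, if either sample or both come from $Q_b$. By Lemma \ref{char}, all three versions of $\Gamma_b(\lambda)$ equal $(f/H_b)^{k(\lambda)}(1+O(L^{-0.2}))$ when $k(\lambda)\le k_0$. In all three, $\kappa_b=1/\pi(y_b)$.

Let $F_y$ and $\hat F_y$ be the two conditional densities with respect to $\pi(\cdot\mid y)$. At most $L^{2\epsilon}$ twigs differ. So \eqref{inner} gives $\|(F_y)_T-(\hat F_y)_T\|_2=o(\|(\hat F_y)_T\|_2)$, uniformly over tame $T$. By Lemma \ref{tail},
\[
\|F_y-\hat F_y\|_1\le o(1)\bigl(1+Z_*(\hat F_y)^{1/2}\bigr).
\]
The patterns $y$ have the same law under $\hat\mu$ as under $\pi$. Under this law, $Z_*(\hat F_y)$ has mean $Z_*(\hat F)=O(1)$. Now apply Lemma \ref{marking}.
\end{proof}

\section{The Total Variation Profile}\label{profile}

Off $E$, the walk lies in the set where some $v\in W$ is fixed, which has $\pi$-measure $O(1/K)$. Lemma \ref{replace} therefore gives
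\[
\|\mu_t-\pi\|_{TV}=\E_\pi(1-\alpha\hat F)_++O(K^{-1/2})+o(1).
\]
Likewise $\prod_W(1+\xi_v)=\alpha$ with probability $1-O(1/K)$. When $t$ is bounded below, $\alpha=1$ and there is no error. So Theorem \ref{TV} follows once it is shown that, for fixed $K$, the variables $\hat F$ and $\prod_{v\text{ light}}(1+\xi_v)$ have the same subsequential limit laws.

Fix $M$ and $\eta>0$. A \emph{bush} is a maximal branch whose top vertex is good. In this section, sums and products over a bush range over its light vertices. Call a bush $b$ \emph{large} if $Z_b=\sum_bz_v>\eta$, and \emph{small} otherwise. Let $F_b$ be the sum of the tame components of $\hat F$ whose particles are all light vertices of $b$, and let $\Phi_b=\sum_br_va_v$.

Use Lemma \ref{tail}, and then Lemma \ref{lead} to discard the components with a bad particle, a particle in $W$, or two particles in one small bush. Lemmas \ref{factor} and \ref{single} give
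\begin{equation}\label{product}
\Bigl\|\hat F-\prod_{b\text{ large}}F_b\prod_{b\text{ small}}(1+\Phi_b)\Bigr\|_1\le C_K(M^{-1/2}+\eta^{1/2})+o(1).
\end{equation}
Here the conditioning in $W$ changes the coefficient of $a_v$ only by a factor $1-O(t\sum_We^{-th_w})=1-o(1)$. The factors in \eqref{product} are independent under $\pi$.

Write $1_v$ for the indicator of $\sigma(v)=v$, and $\pi_v=h_v^{-1}\prod_{w\prec v}(1-1/h_w)$ for its mean. For good $v$ and $t\to0$, one has $\pi_v=(1+o(1))q_v$.

\begin{lemma}\label{large}
For a large bush, $F_b$ and $\prod_b(1+\xi_v)$ have the same limit laws.
\end{lemma}
\begin{proof}[\bf Proof:]
By \eqref{bushmass}, large bushes occur only when $t\to0$, and they have $O(L)$ vertices, all of depth $\asymp L$. On their light vertices, $q_v\asymp1/L$ and $p_v=O(1/L)$. Put
\[
G_b=\prod_b(1-p_v+p_v1_v/\pi_v).
\]
Let $B$ be a set of light vertices of $b$, of which $k_w$ lie strictly above $w$. Then
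\[
\pi(B\text{ is fixed})=\prod_{v\in B}\frac1{h_v}\prod_{w\notin B}\Bigl(1-\frac{k_w}{h_w}\Bigr),
\]
where ``fixed'' means fixed pointwise. This is at most $(C/L)^{|B|}$, and equals $(1+o(1))\prod_B\pi_v$ for bounded $|B|$. By inclusion--exclusion, $(1_v)$ is within $o(1)$ of $(\Pi_v)$ in total variation. Expanding the square also gives $\|G_b\|_2^2=\prod_b(1+z_v)+o(1)$. It remains to show that $\|F_b-G_b\|_2\to0$.

The key estimate is that, for bounded $|B|$,
\begin{equation}\label{fixlower}
\hat\mu(B\text{ is fixed})\ge(1-o(1))\prod_{v\in B}(\pi_v+p_v).
\end{equation}
For $V\subseteq B$, impose the following rules. No card of $V$ is drawn, and the stages of $V$ are empty. Each stage $u\in B\setminus V$ is nonempty and ends by drawing $u$. No other stage ends by drawing a card of $B$. These events are disjoint for different $V$, and each fixes $B$. As long as no card of $B\setminus V$ has been lost, by being output at an empty stage, each stage obeys its rule with a probability independent of the past. The product of these probabilities is at least $(1-o(1))\prod_Vp_v\prod_{B\setminus V}\pi_u$.

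Condition each stage in turn to obey its rule, and stop if a card is lost. Before stage $u$, let $x$ be the largest probability that card $u$ occupies a given slot other than $u$. A draw which is not the last of its stage keeps $x$ below $\max(x,C/L)$. A last draw multiplies $x$ by at most $1+C/L$, or by at most $2$ at the stages in $B$. So $x=O(1/L)$ throughout. Each of the $O(L)$ stages outside $V$ is empty with probability at most $L^{-c}$. A loss thus has probability $o(1)$, and \eqref{fixlower} follows by summing over $V$.

Expand $G_b$ as a positive combination of the products $\prod_B1_v$. Since $\PP(\G^c)$ is exponentially small, \eqref{fixlower} gives $\langle\hat F^\G,G_b\rangle\ge\prod_b(1+z_v)-o(1)$. By Lemmas \ref{factor}, \ref{tail} and \ref{lead}, the left side is $\langle F_b,G_b\rangle+o(1)$. Lemma \ref{lead} also gives $\|F_b\|_2^2\le\prod_b(1+z_v)+o(1)$. Hence $\|F_b-G_b\|_2\to0$.
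\end{proof}

\begin{lemma}\label{small}
Let $\phi$ be smooth, with three bounded derivatives and $\phi(0)=0$. Then
\[
\sum_{b\text{ small}}\Bigl|\E\phi(\Phi_b)-\sum_{v\in b}\E\phi(\xi_v)\Bigr|\le C\sqrt\eta+o(1),
\]
where $C$ does not depend on $\eta$.
\end{lemma}
\begin{proof}[\bf Proof:]
All the variables are centered, so assume $\phi'(0)=0$. By Lemma \ref{single}, $\Phi_b$ is a sum of martingale differences in stage order. If $X$ is the partial sum preceding $Y=r_va_v$, Taylor's formula and \eqref{goodq} give
\[
|\E[\phi(X+Y)-\phi(X)-\phi(Y)]|\le C\,\E|X|Y^2\le C\sqrt\eta\,z_v .
\]
It remains to compare $\E\phi(r_va_v)$ with $\E\phi(\xi_v)$. If $r_v\le\eta$, both equal $\phi''(0)z_v/2+O(\eta z_v)$. If $r_v>\eta$, then \eqref{goodq} forces $t\to0$ and $h_v\asymp L$. In that case \eqref{spike} gives $\E(a_v-1_v)^2=o(q_v)$, and both expectations equal $q_v\phi(r_v)+o(z_v)$.
\end{proof}

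\begin{proof}[\bf Proof of Theorem \ref{TV}:]
On light vertices, $\xi_v\ge-p_v=-o(1)$. Apply Lemma \ref{small} to a nonnegative $\phi$ which equals $1$ below $-1/2$ and vanishes above $-1/4$. It shows that all small bushes have $\Phi_b\ge-1/2$, except with probability $O(\sqrt\eta)+o(1)$.

Next, fix a real $s$ and take $\phi$ with $|1+\phi|=1$ and $\phi(x)=(1+x)^{is}-1$ for $x\ge-1/2$. Each $\E\phi(\Phi_b)$ is $O(Z_b)$, and each $\E\phi(\xi_v)$ is $O(z_v)$. By independence, the logarithms of $\prod(1+\Phi_b)$ and $\prod(1+\xi_v)$, taken over the small bushes, have characteristic functions differing by $O(\sqrt\eta)+o(1)$, up to the exceptional event. Both logarithms are tight, since $\sum Z_b$ is bounded.

There are only $O(1/\eta)$ large bushes, and Lemma \ref{large} applies to each. In \eqref{product}, let $\eta\to0$ and then $M\to\infty$. This identifies the limit laws of $\hat F$. Finally let $K\to\infty$.
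\end{proof}

\section{Other Starting Placements}

\begin{proof}[\bf Proof of Theorem \ref{worst}:]
Let $H=\max h_v$, assume $t\gamma/\log H\to\infty$, and start from any placement $x$. For $h\ge\gamma$ and $1\le u\le h-2$, convexity gives
\begin{equation}\label{run}
\frac{h-1}{h-u-1}\le(h-1)^{u/(h-2)}\le e^{o(tu)} .
\end{equation}
Applied to each run of closing brackets, this shows that $1/q_e\le e^{o(t\ell_e)}$ for every interval $e$. In particular, $\sum z_v$ is bounded by \eqref{bounded}.

At each point of the word, the rooks whose two brackets straddle that point may be permuted freely. Consider the span of the pairs consisting of a filling of the earlier slots and an ordering of the open unused cards. Passing an opening bracket induces this representation, and passing a closing bracket restricts it. By the branching rule, $L^2(\pi)$ is an orthogonal sum of lines indexed by sequences of shapes, gaining or losing one box at each bracket. This is Hanlon's decomposition. The sum of the straddling switches at a point acts by the content sum of the shape there. The operator $h_vR_v-I$ is the difference of two such sums, so $U$ is diagonal as well.

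Consider the point inside a leaf of depth $h$. The straddling switches commute with the remaining ones. So the density $F$ at time $t$ is obtained by running the straddling switches on a nonnegative function. For a nonnegative function on $S_h$, the $\lambda$-component has norm at most $d_\lambda$ times that of the constant component. As in \eqref{DSbound}, the shapes with $k\ge2$ at this point carry a fraction $O(h^6e^{-8th/3})$ of $\|F\|_2^2$. Summed over the leaves, this is $o(1)$.

The remaining lines correspond to families of disjoint intervals, on which the shape has $k=1$. The formula $a_e=\langle\psi,\varphi\rangle$ from Lemma \ref{single} shows that such a line is spanned by $\prod a_e$. The corresponding component of $F$ is $\prod X_e$, where $X_e=p_ea_e(x)a_e/q_e$. Put
\[
Z(x)=\sum_e\E X_e^2=\sum_ea_e(x)^2z_e .
\]

The matrix $a_{(i,j)}(x)^2$, indexed by the brackets of non-root vertices, is doubly stochastic. Its rows record the successive losses of $\|\psi\|^2$. Its columns sum to $1$ because, by induction along the word, $\sum\psi\psi^{\mathsf T}$ over the earlier opening brackets is the projection onto the vectors of sum zero. By Birkhoff's theorem, $Z(x)$ is at most the maximum of $\sum z_e$ over matchings of these brackets by intervals.

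Moving an end of $e$ outward to the next bracket of the same kind multiplies $z_e$ by a factor which does not depend on the other end. This factor is $1$, or $e^{-2tu}$ times the left side of \eqref{run}, so it is at most $1$. Replacing two crossing intervals by nested ones therefore cannot decrease $\sum z_e$. Hence $Z(x)\le\sum z_v=Z(\mathrm{id})$.

Every interval contains a leaf and has length at most $2\ell_e$. So the intervals with $\ell_e>10H$ have total weight at most $\sum_{\text{leaves}}e^{-5tH}=o(1)$, and can be discarded. Each remaining interval meets $O(H^2)$ others, and $|X_e|\le e^{-t\gamma/2}=o(H^{-10})$.

Cut the word into $O(1/\eta)$ segments, each containing intervals of total variance at most $\eta$. The intervals crossing a cut have total variance $o(1)$. Let $\Phi_i$ be the sum of the $X_e$ in the $i$th segment. The $\Phi_i$ are independent, and $\|F-\prod(1+\Phi_i)\|_2=O(\sqrt\eta)+o(1)$. Only connected quadruples of intervals contribute to fourth cumulants, so
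\[
\sum_i\E\Phi_i^4\le3\eta Z(x)+CH^6Z(x)\max_e\|X_e\|_\infty^2=O(\eta)+o(1).
\]
Let $\eta\to0$ slowly. By Lyapunov's theorem, $F$ has the same limit laws as the exponential of $\mathcal N(-Z(x)/2,Z(x))$. So the distance from $x$ is $\|\mathcal N(\sqrt{Z(x)},1)-\mathcal N(0,1)\|_{TV}+o(1)$. This is largest for the nested placement.
\end{proof}

\section{Discrete Time}\label{discrete}

Let $\Lambda=(n+2\Delta)/2$, so that $P=I+(U-\Delta I)/\Lambda$, and let $\tau=t\Lambda$ be the number of steps. Assume \eqref{bounded}. Since $\Lambda\ge\max(n,\gamma^2)/2$, one has $\tau\to\infty$ and $n=O(\tau^2)$. Also $tn'\to\infty$, where $n'$ counts the non-isolated vertices. Otherwise $\gamma\to\infty$ along a subsequence on which their $p_v$ are bounded below, contradicting \eqref{bounded}.

\paragraph{Total variation:} Changing $t$ by a factor $1+O(\tau^{-1/4})$ changes $D(t)$ by $o(1)$. Indeed, the vertices with $t\ell_v>\log^2\tau$ have $\sum p_v=o(1)$. For the others, $p_v$ becomes $p'_v=(1+o(1))p_v$. The squared Hellinger distance between the two laws of $\Pi_v+B_v$ is at most $C\min(|p_v-p_v'|,(p_v-p_v')^2/q_v)$, and these bounds sum to $o(1)$. In particular, rounding the time does not affect the reduction to \eqref{bounded}.

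The continuous walk at time $t(1+\tau^{-1/4})$ has made at least $\tau$ steps of $P$ with probability $1-o(1)$. This gives the lower bound for the discrete walk.

For the upper bound, use Theorem 1.1 of Hermon and Peres \cite{HP} with exponent $1/8$. It gives an absolute constant $C$ such that, for every finite irreducible reversible $P$, every initial law $\nu$ and every integer $s\ge1$,
\[
\bigl\|\tfrac12\nu(P^{s'}+P^{s'+1})-\pi\bigr\|_{TV}\le\|\nu e^{s(P-I)}-\pi\|_{TV}+O(s^{-1/8}),\qquad s'=s+\lceil Cs^{5/8}\sqrt{\log s}\,\rceil,
\]
with an absolute implied constant. Take $s=\lfloor\tau-\tau^{3/4}\rfloor$, so that $s'\le\tau$. The number of actual switches in $\tau$ steps is binomial with variance $tn\Delta/(n+2\Delta)\ge tn'/4\to\infty$. Hence $\|\nu P^\tau-\nu P^{\tau+1}\|_{TV}\to0$ uniformly in $\nu$. Theorems \ref{TV} and \ref{worst} follow.

\paragraph{Chi-squared:} A labeling has eigenvalue $1-x$ under $P$, where $x=\sum h_v(1-\rho_v)/\Lambda$. If this is nonnegative, then $(1-x)^{2\tau}\le e^{-2\tau x}$. Transposing all shapes preserves $w(T)$, and turns a negative eigenvalue $-\beta$ into $\beta+n/\Lambda$. So the negative eigenvalues contribute at most $e^{-2tn}=o(1)$ times the continuous sum. This gives the upper bound. In the lower bound one may keep only particles with $t\ell_v\le\log^2\tau$, by \eqref{goodq}. With boundedly many of these, $\tau x^2\to0$, so $(1-x)^{2\tau}=(1+o(1))e^{-2\tau x}$. Theorem \ref{chi} follows. \qed

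\section{Open Questions}

Theorem \ref{TV} shows that $D(t)$ is an asymptotic lower bound for the worst-case distance on every board. The matching upper bound is proved here only in the cases of Theorem \ref{worst}. From a general start, a branch no longer acts by an invariant law, and Lemma \ref{replace} relies on this invariance.

\begin{quest}
Is the nested placement asymptotically the worst start whenever $(1+t)\gamma\to\infty$?
\end{quest}

The constant $10^{-4}$ in Theorem \ref{chi} was chosen for convenience. The example of $S_n$ shows that it cannot be raised beyond $e^2$.

\begin{quest}
Does equality hold in Theorem \ref{chi} whenever $\limsup\sum z_v<e^2$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{Blu} O. Blumberg. Cutoff for the transposition walk on permutations with one-sided restrictions. arXiv:1202.4797, 2012.
\bibitem{Dia} P. Diaconis. \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics, 1988.
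\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57:159--179, 1981.
\bibitem{DJM} M. Dyer, M. Jerrum and H. M\"uller. On the switch Markov chain for perfect matchings. \emph{J. ACM} 64, 2017. arXiv:1501.07725.
\bibitem{Han} P. Hanlon. A random walk on the rook placements on a Ferrers board. \emph{Electron. J. Combin.} 3(2):R26, 1996.
\bibitem{HP} J. Hermon and Y. Peres. The power of averaging at two consecutive time steps: proof of a mixing conjecture by Aldous and Fill. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 2017. arXiv:1508.04836.
\bibitem{JS} V. Jain and M. Sawhney. Hitting time mixing for the random transposition walk. arXiv:2410.23944, 2024.
\bibitem{Mac} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.
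\bibitem{NO} E. Nestoridi and S. Olesker-Taylor. Limit profiles for reversible Markov chains. \emph{Probab. Theory Related Fields} 182, 2022. arXiv:2005.13437.
\bibitem{OV} A. Okounkov and A. Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math.} 2:581--605, 1996.
\bibitem{Tey} L. Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.} 48, 2020. arXiv:1905.08514.
\end{thebibliography}
\end{document}
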